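# Distinct distances in high dimension: a question of Erdős

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1975 Erdős asked whether, for fixed $n$, some number $2^{o(d)}$ of points in $\mathbb R^d$ forces $n$ points whose pairwise distances are all distinct. This was known only for $n\le 3$. We answer the question for every $n$ by showing that $d^{O_n(\log d)}$ points suffice. The result follows from a Ramsey theorem for low-rank matrices over an arbitrary field. The proof adapts the descent argument of Conlon, Fox, Gasarch, Harris, Ulrich and Zbarsky. A second application of their argument gives the optimal exponent in the multicolour Ramsey theorem of Sudakov and Tomon for algebraic graphs.

## 1. Introduction

Let $f_d(n)$ be the least $N$ such that every set of $N$ points in $\mathbb R^d$ contains $n$ points whose $\binom n2$ distances are all distinct. Erdős [6] asked the following question, which is Problem 1088 in Bloom's list [4].

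> Is it true that, for every fixed $n\ge 3$, we have $f_d(n)=2^{o(d)}$ as $d\to\infty$?

### Previous results

For $n=3$ this is the problem of isosceles sets. Blokhuis [3] proved that $f_d(3)\le\binom{d+2}{2}+1$; see [12] for recent exact results. His proof rests on a decomposition theorem that is special to colourings without rainbow triangles.

For $n\ge4$, the best previous upper bounds that we know of are exponential in $d$. Erdős [6] reports that he and Straus proved $f_d(n)\le c_n^{\,d}$. Conlon, Fox, Gasarch, Harris, Ulrich and Zbarsky [5] studied the separate problem in which $d$ is fixed and $n\to\infty$ (Problem 1208 in [4]). Their recursion loses a factor of about $n^3$ per dimension, so it is also exponential in $d$.

For a lower bound, the $0/1$ vectors in $\mathbb R^{d+1}$ with exactly $\ell=\binom n2-1$ ones lie in a hyperplane and determine at most $\ell$ distances. Hence $f_d(n)>\binom{d+1}{\ell}$. A set with at most $\ell$ distances has at most $\binom{d+\ell}{\ell}$ points [2, 3]. This does not bound $f_d(n)$, since a set can determine arbitrarily many distances while each of its $n$-subsets repeats one.

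### New results

**Theorem 1.** *For every $n\ge3$ there is a constant $C_n$ such that, for all $d\ge2$,*
$$f_d(n)\le d^{\,C_n\log d}.$$
*In particular, Erdős's question has a positive answer.*

We deduce this from a statement about matrices.

**Theorem 2.** *For every $n\ge 3$ there is a constant $C_n$ with the following property. Let $\mathbb F$ be a field, $X$ a finite set and $r\ge2$. Let $M:X\times X\to\mathbb F$ be a symmetric matrix of rank at most $r$ such that $M(x,y)=0$ if and only if $x=y$. If $|X|\ge r^{\,C_n\log r}$, then there are $x_1,\dots,x_n\in X$ for which the $\binom n2$ entries $M(x_i,x_j)$, $i<j$, are nonzero and distinct.*

Theorem 1 follows because $M(x,y)=\|x\|^2+\|y\|^2-2\langle x,y\rangle$ has rank at most $d+2$.

Theorem 2 also applies to Hamming distance, which has rank at most $qd$ on words of length $d$ over $q$ letters. Thus any $\exp(C_n\log^2(qd))$ such words include $n$ whose Hamming distances are all distinct. Such subsets are studied in [13]. Theorem 1 does not extend to arbitrary norms, since $\{0,1\}^d$ is equilateral in $\ell_\infty^d$.

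Section 5 is independent of the rest of the paper. It contains the application to algebraic graphs and hypergraphs (Theorem 6).

### The method

The key idea of [5] is a descent. Colour each pair by its distance. If no colour is popular at any point, there is a large rainbow clique. Otherwise many points lie on a sphere, and one passes to this variety of smaller dimension. There are $d$ steps, which is why the resulting bound is exponential.

We keep this scheme but change the quantity that decreases. In Section 3 we use popular colours to find many large blocks such that the colours between blocks come from short lists attached to the points. In Section 4 we show that passing to one block halves a certain product of ranks. Each step loses a factor polynomial in $r$, and there are only $O_n(\log r)$ steps.

We borrow three other standard ideas:

- applying polynomials to a distance matrix, as for few-distance sets [2, 3];
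- the greedy embedding argument of Erdős and Hajnal [7];
- the fact that a sparse low-rank matrix has a large zero submatrix, familiar from work on the log-rank conjecture [8, 10].

## 2. Preliminaries

Throughout Sections 2–4, $M$ is as in Theorem 2. Extending the field does not change ranks, so we assume that $\mathbb F$ is infinite.

Call $M(x,y)$ the *colour* of the edge $xy$. A subset of $X$ is *rainbow* if all its edges have different colours. It is *proper* if any two of its edges with a common endpoint have different colours.

**We assume that $X$ has no rainbow subset of size $n$**, and bound $|X|$. Put
$$t=4n^3,\qquad s=t+\binom n2 .$$
Every properly edge-coloured complete graph on $4n^3$ vertices contains a rainbow $K_n$. This is the case $k=2$, $m=1$ of [5, Lemma 2.1]; bounds of this order go back to Babai [1]. Hence **$X$ has no proper subset of size $t$.**

We treat matrices as functions of $(x,y)$, so **all products and powers of matrices are entrywise**, with $M^0=1$. Write $\operatorname{rk}_Y G$ for the rank of $G$ restricted to $Y\times Y$. We use the standard inequalities
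$$\operatorname{rk}(G+H)\le \operatorname{rk}G+\operatorname{rk}H,\qquad \operatorname{rk}(GH)\le \operatorname{rk}G\cdot\operatorname{rk}H .$$
A *weight* on $Y$ is a matrix $W:Y\times Y\to\mathbb F$ with $W(x,x)\neq0$ for all $x\in Y$. A product of weights is a weight.

A *list assignment* $L$ on $Y$ gives each $x\in Y$ a finite set $L(x)\subset\mathbb F\setminus\{0\}$. All these sets must have the same size, which we denote by $|L|$. Define
$$P_L(x,y;T)=\prod_{c\in L(x)}(T-c)\prod_{c\in L(y)}(T-c),\qquad G_L(x,y)=P_L\bigl(x,y;M(x,y)\bigr).$$
Then $G_L(x,y)=0$ exactly when $M(x,y)\in L(x)\cup L(y)$. In particular, $G_L$ is a symmetric weight.

## 3. Finding blocks

In the next lemma it is essential that the list size $s$ does not depend on the number $K$ of blocks.

**Lemma 3.** *For every integer $K\ge2$ there is $C=C(n,K)$ such that the following holds. Every $Y\subseteq X$ with $|Y|\ge r^C$ contains disjoint sets $A_1,\dots,A_K$, each of size at least $r^{-C}|Y|$, whose union has a list assignment $L$ of size $s$ with $G_L=0$ on $A_i\times A_j$ for all $i\ne j$.*

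**Proof.** Put $R=(s+1)^2r^{2s}$ and $\delta=1/(2R)$. Set $\varepsilon_{t-1}=1$, and for $k=t-2,\dots,0$ define
$$\sigma_k=\frac{\delta\varepsilon_{k+1}}2,\qquad \beta_k=\frac{\sigma_k^{\,n}}{2n^2},\qquad \eta_k=\beta_k^{K},\qquad \varepsilon_k=\frac{\varepsilon_{k+1}\eta_k}{2t}.$$
Set $\alpha_0=1$ and $\alpha_{k+1}=\alpha_k\eta_k/2$. Each of these numbers lies in $(0,1]$ and has the form $ar^{-b}$, where $a>0$ and $b\ge 0$ depend only on $n$ and $K$. Since $r\ge2$, we can choose $C=C(n,K)$ with $\alpha_{t-1}\ge nr^{-C}$. Then
$$\alpha_k\eta_k|Y|\ge nr^{-C}|Y|\ge n\qquad(0\le k\le t-2).\tag{1}$$

For $0\le k\le t-1$, a *$k$-frame* consists of distinct points $x_1,\dots,x_k\in Y$ and a set $V\subseteq Y\setminus\{x_1,\dots,x_k\}$ such that:

- **(a)** $|V|\ge\alpha_k|Y|$;
- **(b)** $\{x_1,\dots,x_k,y\}$ is proper for every $y\in V$;
- **(c)** for every $i\le k$ and every colour $c$, at most $\varepsilon_k|V|$ points $y\in V$ have $M(x_i,y)=c$.

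Taking $V=Y$ gives a $0$-frame. There is no $(t-1)$-frame, because (a) and (b) would give a proper set of size $t$. Fix a $k$-frame with $k$ maximal, so $k\le t-2$. Write $\sigma,\beta,\eta$ for $\sigma_k,\beta_k,\eta_k$.

For $y\in V$ let
$$\Lambda(y)=\{M(x_i,y):1\le i\le k\}\subset\mathbb F\setminus\{0\}.$$
For distinct $x,y\in V$, call $y$ a *free neighbour* of $x$ if $M(x,y)\notin\Lambda(x)\cup\Lambda(y)$.

**Claim A.** *Let $x\in V$, and let $Z\subseteq V$ be a set of free neighbours of $x$ with $|Z|\ge\eta|V|$. Then $M(x,\cdot)$ is constant on a subset of $Z$ of size at least $\varepsilon_{k+1}|Z|/2$.*

*Proof.* Suppose not. Delete from $Z$ every $y$ such that $M(x_i,y)=M(x_i,x)$ for some $i\le k$. By (c), this deletes at most $t\varepsilon_k|V|\le\eta|V|/2\le|Z|/2$ points. The remaining set $V'$ satisfies
$$|V'|\ge|Z|/2\ge\eta|V|/2.$$
We check that $x_1,\dots,x_k,x$ and $V'$ form a $(k+1)$-frame, which contradicts maximality.

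Condition (a) follows from the last display.

For (b), let $y\in V'$. The sets $\{x_1,\dots,x_k,x\}$ and $\{x_1,\dots,x_k,y\}$ are proper, so only the triangles $x_ixy$ need checking. Each has three different colours, because $y$ is a free neighbour of $x$ and was not deleted.

For (c), each colour at an old point $x_i$ occurs at most $\varepsilon_k|V|\le\varepsilon_{k+1}|V'|$ times on $V'$. By assumption, each colour at $x$ occurs fewer than $\varepsilon_{k+1}|Z|/2\le\varepsilon_{k+1}|V'|$ times. ∎

**Claim B.** *Let $U\subseteq V$ with $|U|\ge\beta^{K-1}|V|$. There are disjoint $A,B\subseteq U$, each of size at least $\beta|U|$, and sets $S(x)\subset\mathbb F\setminus\{0\}$ of size at most $\binom n2$ for $x\in A$, such that*
$$M(x,y)\in S(x)\cup\Lambda(x)\cup\Lambda(y)\qquad\text{for all }x\in A,\ y\in B.$$

*Proof.* By (1), $|U|\ge n$. So we can choose disjoint $B_1,\dots,B_n\subseteq U$, each of size at least $|U|/(2n)$. We try to pick a rainbow set $z_1,\dots,z_n$ with $z_i\in B_i$, shrinking the sets $B_j$ as we go.

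At the start of stage $i$, where $1\le i\le n-1$, we have chosen $z_1,\dots,z_{i-1}$ and the following hold:

- for $h<i$ and $j>h$, the function $M(z_h,\cdot)$ has a constant value $c_{hj}$ on $B_j$;
- all these colours $c_{hj}$ are distinct;
- $|B_j|\ge\sigma^{i-1}|U|/(2n)$ for $j\ge i$.

To test a candidate $z\in B_i$, consider $j=i+1,\dots,n$ in turn. Let $S$ consist of the colours chosen in earlier stages, together with the colours $c_{i,i+1},\dots,c_{i,j-1}$ chosen so far in this test. Let $Z$ be the set of free neighbours $y\in B_j$ of $z$ with $M(z,y)\notin S$.

If $|Z|<\delta|B_j|$, say that $z$ *fails at $j$*, record $S(z)=S$, and abandon the test. Otherwise
$$|Z|\ge\delta\sigma^{n-1}|U|/(2n)\ge\beta|U|\ge\eta|V|.$$
Claim A then gives a colour $c_{ij}\notin S$ and a set $B_j'\subseteq B_j$ of size at least $\sigma|B_j|$ on which $M(z,\cdot)=c_{ij}$.

If some candidate $z$ does not fail, put $z_i=z$, replace each $B_j$ with $j>i$ by the set $B'_j$ from its test, and proceed to the next stage.

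If all $n-1$ stages succeeded, any $z_n\in B_n$ would complete a rainbow set of size $n$. So at some stage $i$ every $z\in B_i$ fails. Choose $j>i$ and a set $A\subseteq B_i$ of at least $|B_i|/n\ge\beta|U|$ points that all fail at $j$. On $A\times B_j$ consider the matrix
$$H(x,y)=\prod_{c\in S(x)\cup\Lambda(x)}\bigl(M(x,y)-c\bigr)\prod_{c\in\Lambda(y)}\bigl(M(x,y)-c\bigr).$$
Expanding the products gives $H=\sum_{a,b=0}^s p_a(x)q_b(y)M^{a+b}$ for some functions $p_a,q_b$. Hence $\operatorname{rk}H\le R$.

By the definition of failure, each row of $H$ has fewer than $\delta|B_j|$ nonzero entries. The row space is spanned by at most $R$ rows, so at most $R\delta|B_j|=|B_j|/2$ columns are nonzero. Let $B\subseteq B_j$ index the zero columns. Then $|B|\ge|B_j|/2\ge\beta|U|$, and $H=0$ on $A\times B$, as required. ∎

To finish the proof of the lemma, put $U_0=V$. For $h=1,\dots,K$, apply Claim B to $U_{h-1}$ and call the resulting pair $(A_h,U_h)$. This is allowed because $|U_{h-1}|\ge\beta^{h-1}|V|$. The sets $A_h$ are disjoint, and by (1) each has size at least $\eta|V|\ge r^{-C}|Y|$.

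For $x\in A_h$, enlarge $S(x)\cup\Lambda(x)$ to a set $L(x)$ of exactly $s$ nonzero field elements. If $h<h'$, then $A_{h'}\subseteq U_h$, so $G_L=0$ on $A_h\times A_{h'}$. By symmetry, $G_L=0$ on $A_{h'}\times A_h$ as well. ∎

## 4. Descent on ranks

Lemma 3 makes $G_L$ block diagonal, so its rank drops by a factor $K$ on one of the blocks. However, the next application of the lemma may produce a different $L$. We therefore need to combine the gains made for different list assignments.

Let $Y\subseteq X$ be nonempty, let $W$ be a weight on $Y$, and let $L$ be a list assignment on $Y$ with $|L|\le s$. Define
$$\nu(Y,W,L)=\sum_{j=0}^{4s-2|L|}\operatorname{rk}_Y\bigl(W\,G_L\,M^j\bigr).$$
We have $\nu\ge1$, because $WG_L$ is a weight. Restricting to a subset of $Y$ does not increase $\nu$. For any weight $\Delta$,
$$\nu(Y,W\Delta,L)\le\operatorname{rk}_Y(\Delta)\,\nu(Y,W,L).\tag{2}$$
Inclusions, intersections and differences of list assignments are taken pointwise.

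**Lemma 4.** *There is a positive integer $\rho=\rho(s)$ such that the following holds for all such $Y,W$ and all list assignments $L,L'$ on $Y$ of size at most $s$.*

1. *If $L'\subseteq L$, then $\nu(Y,W,L)\le\rho\,\nu(Y,W,L')$.*
2. *If $|L(x)\cap L'(x)|$ does not depend on $x$, then there is a weight $\Delta$ on $Y$ of rank at most $\rho$ such that*
$$\nu(Y,W\Delta,L\cap L')\le\rho\bigl(\nu(Y,W,L)+\nu(Y,W,L')\bigr).$$

**Proof.** We begin with two observations. First, let $J$ be a list assignment with $|J|\le s$. Each coefficient of $P_J$, viewed as a polynomial in $T$, is a sum of at most $s+1$ functions of the form $p(x)q(y)$. So it has rank at most $s+1$.

Second, let $Q(x,y;T)$ have degree at most $4s-2|J|$ in $T$, with coefficients of rank $O_s(1)$. Expanding $Q$ gives
$$\operatorname{rk}_Y\bigl(W\,G_J\,Q(x,y;M(x,y))\bigr)=O_s\bigl(\nu(Y,W,J)\bigr).\tag{3}$$

*Part 1.* For $0\le j\le4s-2|L|$ we have $T^jP_L=P_{L'}Q$, where $Q=T^jP_{L\setminus L'}$ has degree at most $4s-2|L'|$. Apply (3) with $J=L'$ and sum over $j$.

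*Part 2.* Let $I=L\cap L'$. If $I=L$ or $I=L'$, take $\Delta=1$. Otherwise put
$$a=P_{L\setminus I},\qquad b=P_{L'\setminus I},\qquad m=4s-2|I|.$$
The polynomials $a$ and $b$ are monic in $T$, of positive degrees $2|L|-2|I|$ and $2|L'|-2|I|$. In particular, $\deg a+\deg b\le m$.

Let $\Delta(x,y)$ be the resultant of $a$ and $b$ with respect to $T$. When $y=x$, these polynomials split with disjoint root sets $L(x)\setminus I(x)$ and $L'(x)\setminus I(x)$. Hence $\Delta(x,x)\ne0$, and $\Delta$ is a weight.

The resultant satisfies an identity $\Delta=ua+vb$, where $u,v$ are polynomials in $T$. Here $\Delta$ and the coefficients of $u,v$ are universal integer polynomials in the coefficients of $a,b$, depending only on $\deg a$ and $\deg b$.

Fix $0\le j\le m$. Divide by the monic polynomial $b$ to write $T^ju=wb+u_j$ with $\deg u_j<\deg b$. Putting $v_j=T^jv+wa$, we get
$$\Delta\,T^j=u_ja+v_jb.\tag{4}$$
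Both $\Delta T^j$ and $u_ja$ have degree at most $m$, and hence so does $v_jb$. Therefore
$$\deg u_j\le m-\deg a=4s-2|L|,\qquad \deg v_j\le m-\deg b=4s-2|L'|.$$
The coefficients of $u_j,v_j$ are again universal integer polynomials in those of $a,b$. By the first observation, these coefficients and $\Delta$ all have rank $O_s(1)$.

Multiply (4) by $WP_I$ and substitute $T=M(x,y)$. This gives
$$W\Delta\,G_I\,M^j=W\,G_L\,u_j(M)+W\,G_{L'}\,v_j(M).$$
Apply (3) to each term on the right and sum over $j$. ∎

A *state* is a tuple $(Y,W,L_0,\dots,L_s)$, where $Y\subseteq X$ is nonempty, $W$ is a weight on $Y$, and each $L_j$ is a list assignment on $Y$ with $|L_j|\le j$. Its *potential* is
$$\Phi=\prod_{j=0}^s\nu(Y,W,L_j)\ \ge 1.$$

**Lemma 5.** *There is $C'=C'(n)$ such that the following holds. Given a state on $Y$ with potential $\Phi$ and $|Y|\ge r^{C'}$, there is a state on a set of size at least $r^{-C'}|Y|$ with potential at most $\Phi/2$.*

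**Proof.** Put
$$\Gamma=4\rho^{s+1},\qquad K=\Gamma^{s+2},\qquad \tau=(s+1)^{s+1},\qquad C'=C(n,\tau K)+\log_2\tau.$$
Apply Lemma 3 to $Y$ to obtain $\tau K$ blocks and a list assignment $L$ of size $s$ on their union.

Define the *type* of a point $x$ in this union to be $\bigl(|L(x)\cap L_j(x)|\bigr)_{j=0}^s$. There are at most $\tau$ types. In each block, keep only the points of a most frequent type. Then choose $K$ blocks for which this type is the same. We obtain disjoint sets $A_1,\dots,A_K$, each of size at least $r^{-C'}|Y|$, such that all points of $Z=A_1\cup\dots\cup A_K$ have the same type.

Let $\mu=\nu(Z,W,L)\ge1$. Every matrix $WG_LM^j$ is block diagonal on $Z$, so $\mu=\sum_i\nu(A_i,W,L)$. Hence one of the blocks, say $A$, satisfies $\nu(A,W,L)\le\mu/K$.

Write $\lambda_j=\nu(Y,W,L_j)$. The $s+2$ intervals $(\mu\Gamma^{-e},\mu\Gamma^{1-e}]$, for $1\le e\le s+2$, are disjoint. So one of them, say $(\theta,\Gamma\theta]$, contains none of $\lambda_0,\dots,\lambda_s$. Then
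$$\nu(A,W,L)\le\mu/K\le\theta\le\mu/\Gamma,\tag{5}$$
and each $\lambda_j$ is either at most $\theta$ or greater than $\Gamma\theta$.

*Case 1: every $\lambda_j$ exceeds $\Gamma\theta$.* Restrict the state to $A$ and replace $L_s$ by $L$. By (5), the last factor of the potential drops by a factor of at least $\Gamma\geq 2$. No other factor increases.

*Case 2: some $\lambda_j$ is at most $\theta$.* Take the least such $j$. If $L_j\subseteq L$ on $Z$, then Lemma 4(1) and (5) give
$$\mu\le\rho\,\nu(Z,W,L_j)\le\rho\theta\le\rho\mu/\Gamma<\mu,$$
which is impossible. Since all points of $Z$ have the same type, $I=L\cap L_j$ is therefore a list assignment on $Z$ with $|I|<|L_j|\le j$. In particular $j\ge1$, and the minimality of $j$ gives $\lambda_{j-1}>\Gamma\theta$.

Apply Lemma 4(2) on $A$ to $L$ and $L_j$. It gives a weight $\Delta$ of rank at most $\rho$ with
$$\nu(A,W\Delta,I)\le2\rho\theta<\frac{2\rho}{\Gamma}\,\lambda_{j-1}.$$
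Restrict the state to $A$, replace $W$ by $W\Delta$, and replace $L_{j-1}$ by $I$. The result is a state, since $|I|\le j-1$. By (2), each of the other $s$ factors of the potential grows by a factor of at most $\rho$. The new potential is thus at most $2\rho^{s+1}\Phi/\Gamma=\Phi/2$. ∎

**Proof of Theorem 2.** Start from the state with $Y=X$, $W=1$ and all lists empty. Its potential is at most
$$\bigl((4s+1)r^{4s}\bigr)^{s+1}\le r^{8s(s+1)}.$$
Apply Lemma 5 as long as the current set has at least $r^{C'}$ points. The potential is always at least $1$, so the process stops after $h\le8s(s+1)\log_2r$ steps.

The final set has at least $r^{-C'h}|X|$ points and fewer than $r^{C'}$ points. Hence, if $X$ has no rainbow subset of size $n$,
$$|X|<r^{C'(h+1)}\le r^{\,C_n\log r}$$
for a suitable constant $C_n$. This proves Theorem 2, and with it Theorem 1. ∎

## 5. A second application: algebraic Ramsey exponents

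Consider $N$ points of $\mathbb F^d$. Colour their $k$-subsets so that the colour depends only on which of $m$ given polynomials of degree at most $D$ vanish. Sudakov and Tomon [11, Theorems 1.1–1.3] proved that there is a monochromatic set of size $\Omega_{k,d,D,m}(N^{1/\gamma})$, where

- $\gamma=O\bigl(dm\min\{D,\ d\log D/\log d\}\bigr)$ for $k=2$ and any number of colours;
- $\gamma=2k^2m\bigl(\binom{d+D}{D}+1\bigr)$ for general $k$ and two colours.

They suggested that the second exponent can be improved. Descent on subvarieties, as in [5, Section 4], removes the dependence on $m$ and $D$ from both.

**Theorem 6.** *For all $k\ge2$ and $d,D,m\ge1$ there is $c>0$ such that the following holds over every field $\mathbb F$. Let $g_1,\dots,g_m$ be polynomials of degree at most $D$ on $(\mathbb F^d)^k$. Every set $P$ of $N$ points in $\mathbb F^d$ has a subset of size at least $cN^{1/((k-1)d)}$ on which each $g_i$ vanishes on either all or none of the $k$-tuples of distinct points.*

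Thus one can take $\gamma=(k-1)d$ for any number of colours. For $k=2$ this is optimal once $d$ polynomials and $d$ colours are allowed. Indeed, take $P=A^d$ with $A\subseteq\mathbb F$ finite, and colour each pair by the first coordinate in which its points differ. Every monochromatic set then has at most $|A|=N^{1/d}$ points.

**Proof.** We may assume that $\mathbb F$ is algebraically closed. Call a subset with the stated property *homogeneous*. We prove the following by induction on $e$, with constants that may also depend on $k,D,m$.

> For every $E\geq 1$ there is $C(e,E)$ such that, for every integer $h\ge1$, any finite set $P$ of more than $C(e,E)h^{(k-1)e}$ points on an irreducible variety $V\subseteq\mathbb F^d$ of dimension $e$ and degree at most $E$ has a homogeneous subset of size $h$.

The case $V=\mathbb F^d$ gives the theorem. For $e=0$ the statement is vacuous with $C(0,E)=1$. For $e\ge1$, put
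$$\varepsilon=\frac1{4k(2h)^{k-1}},\qquad E'=EmD,\qquad C(e,E)=2^{k+1}kE'\,C(e-1,E').$$

Suppose that some polynomial of degree at most $mD$, not identically zero on $V$, vanishes on at least $\varepsilon|P|$ points of $P$. By Bézout's theorem [9, Theorem I.7.7], its zero set in $V$ has at most $E'$ irreducible components, each of dimension $e-1$ and degree at most $E'$. One of them contains at least
$$\varepsilon|P|/E'>C(e-1,E')h^{(k-1)(e-1)}$$
points of $P$, and we are done by induction.

Now suppose that there is no such polynomial. Let $g$ be the product of those $g_i$ that do not vanish identically on $V^k$. Since $V^k$ is irreducible, $g$ does not vanish identically on $V^k$.

Choose $x_1,\dots,x_k\in P$ independently and uniformly, and reveal them one at a time, as in the Schwartz–Zippel lemma. Suppose that $g(x_1,\dots,x_{j-1},\cdot)$ is not identically zero on $V^{k-j+1}$. We can then fix its last $k-j$ arguments in $V$ to obtain a polynomial in the $j$th argument that is not identically zero on $V$. This polynomial vanishes at $x_j$ with probability less than $\varepsilon$. If it does not, then $g(x_1,\dots,x_j,\cdot)$ is not identically zero on $V^{k-j}$. It follows that
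$$\Pr[g(x_1,\dots,x_k)=0]\le k\varepsilon.$$

Sample $2h$ points of $P$ independently and uniformly. The expected number of ordered $k$-tuples of distinct indices on which $g$ vanishes is at most $(2h)^kk\varepsilon=h/2$. The expected number of pairs of equal points is at most $2h^2/|P|\le h/2$. Take a sample with at most $h$ such tuples and pairs in total, and delete one index from each. At least $h$ distinct points remain, and $g$ is nonzero on every $k$-tuple of distinct points among them. They form a homogeneous set. ∎

## 6. A remaining question

For fixed $n\geq 3$ we now have
$$\Omega_n\bigl(d^{\binom n2-1}\bigr)\le f_d(n)\le d^{\,O_n(\log d)}.$$
This answers Erdős's question but does not determine the order of growth. We do not know whether $f_d(n)$ is polynomial in $d$ for $n\ge4$. The logarithm in our exponent arises because each application of Lemma 3 costs a polynomial factor, while Lemma 5 gains only a constant factor.

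## References

1. L. Babai, An anti-Ramsey theorem, *Graphs Combin.* 1 (1985), 23–28.
2. E. Bannai, E. Bannai and D. Stanton, An upper bound for the cardinality of an $s$-distance subset in real Euclidean space, II, *Combinatorica* 3 (1983), 147–152.
3. A. Blokhuis, *Few-distance sets*, CWI Tract 7, Amsterdam, 1984.
4. T. F. Bloom, *Erdős Problems*, Problems 1088 and 1208, erdosproblems.com.
5. D. Conlon, J. Fox, W. Gasarch, D. G. Harris, D. Ulrich and S. Zbarsky, Distinct volume subsets, *SIAM J. Discrete Math.* 29 (2015), 472–480; arXiv:1401.6734.
6. P. Erdős, On some problems of elementary and combinatorial geometry, *Ann. Mat. Pura Appl.* 103 (1975), 99–108.
7. P. Erdős and A. Hajnal, Ramsey-type theorems, *Discrete Appl. Math.* 25 (1989), 37–52.
8. D. Gavinsky and S. Lovett, En route to the log-rank conjecture: new reductions and equivalent formulations, *Proc. ICALP* 2014.
9. R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
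10. N. Nisan and A. Wigderson, On rank vs. communication complexity, *Combinatorica* 15 (1995), 557–565.
11. B. Sudakov and I. Tomon, Ramsey properties of algebraic graphs and hypergraphs, arXiv:2103.05618.
12. *Isosceles sets and two-distance sets in Euclidean space*, arXiv:2611.05421 (2026).
13. *A note on the distinct distances problem over finite fields*, arXiv:2510.10869 (2025).
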